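# A short proof of the Hernández–Kalton sublattice theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the following theorem of Hernández and Kalton. Let $Y$ be an r.i. space on $[0,\infty)$ with nontrivial concavity. Assume either that $Y$ is $p$-convex for some $p>2$, or that $Y$ is of Orlicz–Lorentz type and is 2-convex or has lower Boyd index greater than 2. Then a Banach lattice which is $r$-convex for some $r>2$ and is isomorphic to a subspace of $Y$ is lattice-isomorphic to a sublattice of $Y$. The proof quotes only textbook facts.

## 1. Introduction

Johnson, Maurey, Schechtman and Tzafriri proved in their memoir [5] that a Banach lattice which embeds into $L_p$, $p>2$, and is strictly 2-convex (that is, $r$-convex for some $r>2$) is lattice-isomorphic to a sublattice of $L_p$. They obtained a related result for rearrangement-invariant (r.i.) spaces which embed into Orlicz spaces, and Carothers [2], [3] treated embeddings into Lorentz spaces.

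The general theorem is due to Hernández and Kalton ([4], Theorem 7.2). It says that a strictly 2-convex nonatomic lattice $X$ which embeds into an r.i. space $Y$ on $[0,\infty)$ also embeds as a sublattice, under any of the hypotheses on $Y$ listed in the abstract. In Theorem 5.2 we reprove this result in all three of its cases, allowing $X$ to have atoms. The atomic version ([4], Theorem 7.1) is our Theorem 5.1. We do not consider the results of [4] on complemented subspaces or on target spaces over $[0,1]$.

The proof in [4], which is the only one we know of, first constructs a positive operator between the 2-concavifications of $X$ and $Y$. Most of the work goes into bounding this operator from below on the positive cone. If there is no such bound, an inductive construction of Haar systems and an ultrafilter limit produce an auxiliary nonatomic lattice with an unconditional basis. This lattice is excluded by structure theorems from other papers, including results on modular sequence spaces. A lattice embedding is then extracted from the random measure representation of the operator. We need none of these steps.

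Our method is as follows. An embedding $T:X\to Y$ attaches a square function to each finite partition of the measure space of $X$. As the partition is refined, these functions might tend to zero in measure and leave nothing in the limit. In Lemma 4.2 we show that this would produce $m\times m$ matrices of disjoint vectors whose row sums have norm at least of order $m^{1/2}$ and whose column sums have norm at most of order $m^{1/r}$. Strict 2-convexity of $Y$ rules out such rows. In the Orlicz–Lorentz case it is enough to add up the modular first by rows and then by columns. The lattice embedding is then the map $x\mapsto s\,x(\omega)$, where the pair $(\omega,s)$ is distributed according to a limit of explicit measures.

Several ingredients have earlier sources. The use of square functions, of limits in distribution and of the sequence space $E_Y$ follows [4]. Lemma 3.1 is a well-known disjointification inequality. Lemma 3.2 is a form of Lemma 4.1 of [4], which we prove by an elementary moment estimate of Rosenthal's type [10], and the atomic case is deduced from these two lemmas as in [4]. Lemma 4.1 is a version of the Kadec–Pełczyński subsequence splitting lemma [6]; see Weis [11]. A doubly indexed gliding hump like that of Lemma 4.2 was used by Kalton and Wojtaszczyk ([7], Theorem 2.3), and restrictions on mixed-norm spaces inside Orlicz spaces were studied by Raynaud [9]. Our contribution is the comparison of rows and columns in Lemma 4.2 and the direct passage to the limit in Theorem 5.2. All the lemmas are proved here.

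## 2. Definitions and notation

All spaces are real, and our general references are [1] and [8]. A Banach lattice is *$p$-convex*, respectively *$q$-concave*, with constant $M$ if all finite families satisfy
$$\Big\|\Big(\sum|x_i|^p\Big)^{1/p}\Big\|\le M\Big(\sum\|x_i\|^p\Big)^{1/p},\quad\text{respectively}\quad\Big(\sum\|x_i\|^q\Big)^{1/q}\le M\Big\|\Big(\sum|x_i|^q\Big)^{1/q}\Big\|.$$
These properties persist when $p$ is decreased or $q$ is increased. *Nontrivial concavity* means $q$-concavity for some $q<\infty$.

**Standing assumptions.** Throughout, $Y$ is an r.i. Banach function space on $[0,\infty)$ with nontrivial concavity, $X$ is an $r$-convex Banach lattice with $2<r<\infty$, and $T:X\to Y$ is an isomorphic embedding. We fix an integer $q\ge r/2$ and a number $M$ such that $X$ is $r$-convex and $Y$ is $2q$-concave, both with constant $M$.

Nontrivial concavity is equivalent to finite cotype ([8], Section 1.f), so $X$ has it too. In a lattice with nontrivial concavity, $\|(\sum|z_i|^2)^{1/2}\|$ is uniformly equivalent to the average of $\|\sum\pm z_i\|$ over all choices of signs (the Khintchine–Maurey inequality; [8], Theorem 1.d.6). Hence there is a constant $K$ such that, for all finite families in $X$,
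$$K^{-1}\Big\|\Big(\sum|z_i|^2\Big)^{1/2}\Big\|_X\le\Big\|\Big(\sum|Tz_i|^2\Big)^{1/2}\Big\|_Y\le K\Big\|\Big(\sum|z_i|^2\Big)^{1/2}\Big\|_X.\tag{2.1}$$

Neither $X$ nor $Y$ contains $c_0$, so in both spaces norm-bounded increasing sequences converge ([8], Theorem 1.c.4). It follows that both are order-continuous and separable, and that Fatou's lemma and the dominated convergence theorem hold for the norm of $Y$.

We write $\lambda$ for Lebesgue measure and $f^*(t)=\inf\{a\ge0:\lambda(|f|>a)\le t\}$. The increasing function $\varphi(t)=\|\chi_{[0,t]}\|_Y$ is positive for $t>0$, and it is unbounded because $Y$ has nontrivial concavity. For $f\in Y$ and $a,t>0$,
$$a\,\varphi\big(\lambda(|f|>a)\big)\le\|f\|_Y,\qquad f^*(t)\,\varphi(t)\le\|f\|_Y.\tag{2.2}$$
In particular $f^*(t)\to0$ as $t\to\infty$. The dilations $D_sf(t)=f(t/s)$ satisfy $\|D_s\|\le s$ for $s\ge1$. The lower Boyd index of $Y$ is $p_Y=\lim_{s\to\infty}\log s/\log\|D_s\|$.

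We use the *majorization principle*: if $\int_0^tf^*\le\int_0^tg^*$ for all $t$, then $\|f\|\le\|g\|$ for every r.i. norm with the Fatou property ([1], Chapter 2, Theorem 4.6). It gives, for example, $\|\sum f_i\|_Y\le\|\sum f_i^*\|_Y$.

Let $E_Y$ be the closed span in $Y$ of the functions $e_l=\chi_{[2^l,2^{l+1})}$, $l\in\mathbb Z$. For $f\in Y$ put $\hat f=\sum_lf^*(2^{l+1})e_l$. Then $\hat f\le f^*\le D_2\hat f$. Thus $\hat f\in E_Y$, and
$$\Big\|\sum f_i\Big\|_Y\le2\Big\|\sum\hat f_i\Big\|_Y.\tag{2.3}$$
As in [4], $Y$ is of *Orlicz–Lorentz type* if there are Orlicz functions $\Phi_l$ for which the norm of $E_Y$ is equivalent to
$$\|w\|_\Phi=\inf\{\rho>0:\Phi(w/\rho)\le1\},\qquad\text{where }\ \Phi\Big(\sum a_le_l\Big)=\sum\Phi_l(|a_l|).$$

Finally, let $\Delta=\{-1,1\}^{\mathbb N}$ with its Haar measure, and let $\mathcal A_n$ be the partition of $\Delta$ determined by the first $n$ coordinates. Let $CS_n$ be the space of functions $x=\sum_{A\in\mathcal A_n}x_A\chi_A$, and put $CS=\bigcup_nCS_n$. When $X$ is nonatomic, the standard representation theorem identifies it with a Köthe function space on $\Delta$ containing $L_\infty$ ([8], Theorem 1.b.14, together with the isomorphism theorem for separable nonatomic probability algebras). By order continuity, $CS$ is then dense in $X$ and $\max_{A\in\mathcal A_n}\|\chi_A\|_X\to0$.

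## 3. Remarks on square functions

For $f_1,\dots,f_n\in Y_+$, let $\bigoplus f_i$ denote a sum of disjointly supported nonnegative functions equimeasurable with $f_1,\dots,f_n$. Since $\lambda(\max f_i>a)\le\sum\lambda(f_i>a)$, we have
$$(\max f_i)^*\le\Big(\bigoplus f_i\Big)^*.\tag{3.1}$$

**Lemma 3.1.** *If $Y$ is 2-convex or $p_Y>2$, there is a constant $C$ such that $\|\bigoplus f_i\|_Y\le C\|(\sum f_i^2)^{1/2}\|_Y$ for all $f_1,\dots,f_n\in Y_+$.*

*Proof.* Put $u=\bigoplus f_i$ and $v=(\sum f_i^2)^{1/2}$. For any measurable sets $G_i$ we have $\sum\int_{G_i}f_i^2\le\int_{\bigcup G_i}v^2$. Taking the supremum subject to $\sum\lambda(G_i)\le t$ gives
$$\int_0^t(u^*)^2\le\int_0^t(v^*)^2\qquad(t>0).$$
If $Y$ is 2-convex, then $f\mapsto\||f|^{1/2}\|_Y^2$ is equivalent to an r.i. norm with the Fatou property (cf. [8], Proposition 1.d.8), and we apply the majorization principle to $u^2$ and $v^2$. If $p_Y>2$, we use
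$$u^*(t)^2\le\frac1t\int_0^t(v^*)^2\le\sum_{j\ge1}2^{-j}v^*(2^{-j}t)^2.$$
Thus $u^*\le\sum_{j\ge1}2^{-j/2}D_{2^j}v^*$, and we may take $C=\sum_{j\ge1}2^{-j/2}\|D_{2^j}\|<\infty$. ∎

**Lemma 3.2.** *For each $L\ge1$ there is $c=c(L,M,q,r)>0$ with the following property. Let $x_1,\dots,x_n\in X$ be disjoint, and let $f_1,\dots,f_n\in Y_+$ satisfy*
$$L^{-1}\Big\|\sum_{i\in I}x_i\Big\|_X\le\Big\|\Big(\sum_{i\in I}f_i^2\Big)^{1/2}\Big\|_Y\le L\Big\|\sum_{i\in I}x_i\Big\|_X$$
*for all $I\subset\{1,\dots,n\}$. Then $\|\max f_i\|_Y\ge c\|\sum x_i\|_X$.*

*Proof.* Colour the indices independently and uniformly with $m$ colours, and let $I$ be the first colour class. For scalars $a_i\ge0$,
$$\mathbb E\Big(\sum_{i\in I}a_i\Big)^q=\sum_{i_1,\dots,i_q}m^{-\#\{i_1,\dots,i_q\}}a_{i_1}\cdots a_{i_q}\le\Big(\frac1m\sum a_i+q\max a_i\Big)^q.\tag{3.2}$$
To see this, sum over $i_q,i_{q-1},\dots,i_1$ in turn. At each step the values not taken by an earlier index contribute at most $m^{-1}\sum a_i$, and the other values contribute at most $q\max a_i$.

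Let $x=\sum x_i$ and $x_I=\sum_{i\in I}x_i$. The $m$ colour classes are identically distributed, so $r$-convexity gives $\|x\|_X^r\le M^rm\,\mathbb E\|x_I\|_X^r$. Using $r\le2q$, the $2q$-concavity of $Y$, and (3.2) pointwise, we obtain
$$\begin{aligned}
\|x\|_X&\le LMm^{1/r}\Big(\mathbb E\Big\|\Big(\sum_{i\in I}f_i^2\Big)^{1/2}\Big\|_Y^{2q}\Big)^{1/(2q)}\\
&\le LM^2m^{1/r}\Big\|\Big(\frac1m\sum f_i^2+q\max f_i^2\Big)^{1/2}\Big\|_Y\\
&\le L^2M^2m^{1/r-1/2}\|x\|_X+LM^2m^{1/r}q^{1/2}\|\max f_i\|_Y.
\end{aligned}$$
Since $r>2$, we can choose $m$ with $L^2M^2m^{1/r-1/2}\le\frac12$, and the lemma follows. ∎

## 4. The main construction

**Lemma 4.1.** *Let $(u_n)$ be a bounded sequence in $Y_+$. After passing to a subsequence, there are $g\in Y_+$ and measurable sets $B_n$ such that $(\chi_{B_n}u_n)^*\le g$ for all $n$, and $(u_n-\chi_{B_n}u_n)^*(t)\to0$ for all $t>0$.*

*Proof.* By (2.2) and Helly's selection theorem we may assume that $u_n^*\to h$ pointwise on $(0,\infty)$. Fatou's lemma gives $h\in Y$. The function $g(t)=h(t/2)+e^{-t}$ belongs to $Y$ and decreases to $0$.

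For each $l\in\mathbb Z$ we have $h(2^l)<g(2^{l+1})$, and so $u_n^*\le g$ on $[2^l,2^{l+1}]$ for all large $n$. Passing to a further subsequence, we may assume that $u_n^*\le g$ on $[1/n,n]$. In particular,
$$\lambda(u_n>g(n))\le n,\qquad\lambda(u_n>g(1/n))\le1/n.$$
Put $B_n=\{g(n)<u_n\le g(1/n)\}$. Then $(\chi_{B_n}u_n)^*$ is at most $g(1/n)$ on $(0,1/n)$, is at most $u_n^*$ on $[1/n,n]$, and vanishes beyond $n$. Hence it is dominated by $g$. Also $(u_n-\chi_{B_n}u_n)^*(1/n)\le g(n)\to0$. ∎

For the rest of this section we assume that $X$ is nonatomic and represented on $\Delta$, and that *$Y$ is strictly 2-convex or of Orlicz–Lorentz type*. For $x\in CS_n$ define
$$S_nx=\Big(\sum_{A\in\mathcal A_n}|T(x\chi_A)|^2\Big)^{1/2}=\Big(\sum_{A\in\mathcal A_n}x_A^2\,|T\chi_A|^2\Big)^{1/2}.$$
The map $S_n$ is sublinear and is increasing as a function of $|x|$. Its square is additive on disjoint vectors. By (2.1), $\|S_nx\|_Y\le K\|x\|_X$.

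Apply Lemma 4.1 to $u_n=S_n\chi_\Delta$. We discard the partitions outside the resulting subsequence and renumber the others. Put $R_nx=\chi_{B_n}S_nx$. Since $S_nx\le\|x\|_\infty u_n$, every $x\in CS$ satisfies
$$\lim_{n\to\infty}(S_nx-R_nx)^*(t)=0\qquad(t>0).\tag{4.1}$$

**Lemma 4.2.** *There is $\delta>0$ such that $\liminf_n\|R_nx\|_Y\ge\delta\|x\|_X$ for all $x\in CS$.*

*Proof.* Suppose not, and let $m$ be any positive integer. Then there is $x\in CS$ of norm one such that $\|R_nx\|_Y<1/(2m^2)$ for all $n$ in an infinite set $N$.

Choose a partition so fine that all the pieces $x\chi_A$ have norm at most $1/(2m)$. Collect the pieces one at a time into groups, closing a group as soon as its sum has norm at least $1/(2m)$. The sum of each closed group has norm less than $1/m$, and what is left over has norm less than $1/(2m)$. Since $\|x\|_X=1$, at least $m$ groups are closed. Normalizing their sums, we obtain disjoint unit vectors $x_1,\dots,x_m\in CS$ with $|x_i|\le2m|x|$. Hence $\|R_nx_i\|_Y<1/m$ for all large $n\in N$.

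For $1\le i,j\le m$ we now choose a large $n(i,j)\in N$ and put
$$v_{ij}=S_{n(i,j)}x_i,\qquad y_{ij}=v_{ij}-R_{n(i,j)}x_i,$$
so that $\|v_{ij}-y_{ij}\|_Y<1/m$. We make the choice so that there are pairwise disjoint $w_{ij}\in E_Y$ with
$$0\le w_{ij}\le\hat y_{ij},\qquad\|\hat y_{ij}-w_{ij}\|_Y<1/m.$$
This is done by a gliding hump in the basis $(e_l)$, taking the pairs $(i,j)$ one after another. Suppose the vectors already chosen use a finite set $J$ of coordinates. By (4.1), the restriction of $\hat y_{ij}$ to $J$ has norm less than $1/(2m)$ once $n(i,j)$ is large enough. We then let $w_{ij}$ be the restriction of $\hat y_{ij}$ to a sufficiently large finite subset of $\mathbb Z\setminus J$. Note that $w_{ij}\le v_{ij}^*$, and so $\|w_{ij}\|_Y\le K$.

Fix a row $i$. The vectors $x_i\chi_A$, for $1\le j\le m$ and $A\in\mathcal A_{n(i,j)}$, have square function $m^{1/2}|x_i|$. By (2.1) and (2.3),
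$$K^{-1}m^{1/2}\le\Big\|\Big(\sum_jv_{ij}^2\Big)^{1/2}\Big\|_Y\le\Big\|\sum_jy_{ij}\Big\|_Y+1\le2\Big\|\sum_jw_{ij}\Big\|_Y+3.\tag{4.2}$$

Fix a column $j$, and put $v=(\sum_iv_{ij}^2)^{1/2}$. The vectors $x_i\chi_A$, for $1\le i\le m$ and $A\in\mathcal A_{n(i,j)}$, are disjoint and have sum $\sum x_i$. The functions $w_{1j},\dots,w_{mj}$ are disjoint, and each is dominated by $v^*$. By (2.1) and $r$-convexity,
$$\Big\|\sum_iw_{ij}\Big\|_Y\le\|v\|_Y\le K\Big\|\sum_ix_i\Big\|_X\le KMm^{1/r}.\tag{4.3}$$

If $Y$ is $p$-convex with $p>2$, then $\|\sum_jw_{ij}\|_Y=O(m^{1/p})$. This contradicts (4.2) for large $m$.

If $Y$ is of Orlicz–Lorentz type, take any $\rho>\max_j\|\sum_iw_{ij}\|_\Phi$. Since $\Phi$ is additive on disjoint vectors,
$$\sum_i\Phi\Big(\rho^{-1}\sum_jw_{ij}\Big)=\sum_j\Phi\Big(\rho^{-1}\sum_iw_{ij}\Big)\le m.$$
One of the $m$ terms on the left is therefore at most $1$. Hence
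$$\min_i\Big\|\sum_jw_{ij}\Big\|_\Phi\le\max_j\Big\|\sum_iw_{ij}\Big\|_\Phi.$$
Now (4.2) and (4.3) give $m^{1/2}=O(m^{1/r})$, which is again false for large $m$. ∎

**Proposition 4.3.** *There are $c>0$ and $g\in Y_+$ with the following property. For every $k$ there are functions $f_A\in Y_+$, $A\in\mathcal A_k$, such that $(\max_Af_A)^*\le g$ and*
$$c\|x\|_X\le\Big\|\max_{A\in\mathcal A_k}|x_A|f_A\Big\|_Y\le\Big\|\Big(\sum_{A\in\mathcal A_k}x_A^2f_A^2\Big)^{1/2}\Big\|_Y\le K\|x\|_X\qquad(x\in CS_k).$$

*Proof.* For $n\ge k$ the maps $x\mapsto\|R_nx\|_Y$ are $K$-Lipschitz seminorms on the finite-dimensional space $CS_k$. Applying Lemma 4.2 to a finite $\delta/(4K)$-net of its unit sphere, we find a single $n\ge k$ with
$$\tfrac12\delta\|x\|_X\le\|R_nx\|_Y\le K\|x\|_X\qquad(x\in CS_k).$$
Put $f_A=R_n\chi_A$ for $A\in\mathcal A_k$. Then $(\sum x_A^2f_A^2)^{1/2}=R_nx$. Lemma 3.2, applied to the vectors $x_A\chi_A$ and the functions $|x_A|f_A$, gives the lower bound with $c$ independent of $k$. Finally $\max_Af_A\le\chi_{B_n}u_n$, so we may take the function $g$ of Lemma 4.1. ∎

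## 5. The main results

For atomic lattices Section 3 is sufficient.

**Theorem 5.1** ([4], Theorem 7.1). *Let $Y$ be an r.i. space on $[0,\infty)$ with nontrivial concavity which is 2-convex or satisfies $p_Y>2$. Then every strictly 2-convex atomic Banach lattice $X$ which embeds isomorphically into $Y$ is lattice-isomorphic to a sublattice of $Y$.*

*Proof.* The space $X$ is the closed span of a sequence $(x_i)$ of disjoint positive atoms. Put $f_i=|Tx_i|$, and choose disjoint $v_i\in Y_+$ with $v_i^*=f_i^*$. For a finite sum $x=\sum a_ix_i$, the inequalities (2.1) and (3.1) and Lemmas 3.1 and 3.2 give
$$c\|x\|_X\le\big\|\max|a_i|f_i\big\|_Y\le\Big\|\sum a_iv_i\Big\|_Y\le CK\|x\|_X.$$
So $x_i\mapsto v_i$ extends to a lattice embedding. ∎

**Theorem 5.2** ([4], Theorem 7.2). *Let $Y$ be an r.i. space on $[0,\infty)$ with nontrivial concavity which satisfies one of the following conditions:*

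*(a) $Y$ is strictly 2-convex;*

*(b) $Y$ is of Orlicz–Lorentz type and 2-convex;*

*(c) $Y$ is of Orlicz–Lorentz type and $p_Y>2$.*

*Then every strictly 2-convex Banach lattice $X$ which embeds isomorphically into $Y$ is lattice-isomorphic to a sublattice of $Y$.*

*Proof.* In each case $Y$ satisfies the hypotheses of both Lemma 3.1 and Section 4. Being order-continuous, $X$ is the direct sum of an atomic band and a nonatomic band. Since $Y\oplus Y$ is lattice-isomorphic to $Y$, Theorem 5.1 allows us to assume that $X$ is nonatomic.

Take $c$, $g$ and the functions $f_A$ from Proposition 4.3. On the locally compact space $\Omega=\Delta\times(0,\infty)$ define the continuous functions
$$Vx(\omega,s)=s\,x(\omega)\qquad(x\in CS).$$
The map $V$ is linear and $|Vx|=V|x|$. We shall find a measure on $\Omega$ for which $V$ is an isomorphic embedding.

For $A\in\mathcal A_k$, let $\varepsilon_A$ be the point mass at some point of $A$, and let $\mu_A(B)=\lambda(f_A\in B)$ for Borel sets $B\subset(0,\infty)$. Put
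$$\nu_k=\sum_{A\in\mathcal A_k}\varepsilon_A\times\mu_A.$$
For $x\in CS_k$, the decreasing rearrangement of $Vx$ with respect to $\nu_k$ is $h_k=(\bigoplus_A|x_A|f_A)^*$. The decreasing rearrangement of $\max_A|x_A|f_A$ is dominated by $h_k$, by (3.1), and also by $\|x\|_\infty g$. Thus Lemma 3.1 and Proposition 4.3 give
$$\|h_k\|_Y\le CK\|x\|_X,\qquad\big\|\min(h_k,\|x\|_\infty g)\big\|_Y\ge c\|x\|_X.\tag{5.1}$$

Taking $x=\chi_\Delta$ and using (2.2), we get $a\,\varphi(\nu_k(s>a))\le CK\|\chi_\Delta\|_X$. Therefore $\theta(a)=\sup_k\nu_k(s>a)$ is finite for every $a>0$ and tends to $0$ as $a\to\infty$. In particular the $\nu_k$ are uniformly bounded on each compact set. So a subsequence converges vaguely, that is, against continuous functions of compact support, to a Radon measure $\nu$ on $\Omega$. This measure also satisfies $\nu(s>a)\le\theta(a)$. From now on $k$ runs through the subsequence.

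Fix $x\in CS$, and let $h$ be the decreasing rearrangement of $Vx$ with respect to $\nu$. For $a,b>0$ the set $\{|Vx|>a,\ s\le b\}$ is relatively compact in $\Omega$. Its boundary lies in $\{|Vx|=a\}\cup\{s=b\}$, which is $\nu$-null when $a$ and $b$ avoid a countable set. For such $a$ and $b$, its $\nu_k$-measure converges to its $\nu$-measure. Since $\theta(b)\to0$ as $b\to\infty$, it follows that
$$\nu_k(|Vx|>a)\to\nu(|Vx|>a)$$
for all but countably many $a>0$. Hence $h_k\to h$ at every point of continuity of $h$, and so almost everywhere. We apply Fatou's lemma to the first inequality in (5.1) and dominated convergence to the second. This shows that $h\in Y$ and
$$c\|x\|_X\le\|h\|_Y\le CK\|x\|_X.\tag{5.2}$$

As a $\sigma$-finite Borel measure on a Polish space, $\nu$ is the image of Lebesgue measure under a Borel map $\pi:[0,\nu(\Omega))\to\Omega$. Put $Ux=(Vx)\circ\pi$ on this interval and $Ux=0$ elsewhere. Then $(Ux)^*=h$. By (5.2), $U$ is a lattice embedding of the dense sublattice $CS$ into $Y$, and it extends by continuity to a lattice embedding of $X$. ∎

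*Remark.* Suppose $Y$ is as in case (a), and $X\ne L_2[0,1]$ is an r.i. space on $[0,1]$ which embeds into $Y$. Then $X$ is automatically strictly 2-convex ([8], Proposition 2.e.10). So, as observed in [4], the theorem applies to $X$ with no convexity assumption.
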